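\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypothesis}{Hypothesis (W)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
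\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Null-controllability from cones]
{Null-controllability of the harmonic oscillator from cones and observability
of waves on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, in every dimension $d\geq2$, the measurable cones in $\RR^d$
from which the heat equation of the harmonic oscillator is null-controllable in
some time. This is the case exactly if the wave equation on the unit sphere is
observable from the base of the cone in complex times whose real parts lie in
an interval of length less than $\pi/2$. Equivalent conditions are an
uncertainty principle for harmonic polynomials and the null-controllability of
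data with Gaussian decay for the ordinary heat equation.

For an open cone it suffices that the base meets every great circle arc of
length $\pi/2$, and then even a subset of finite volume is a control set. It is
necessary that the base meets every cap of radius $\pi/4$. The latter condition
is sufficient for cones of revolution, but for general cones in dimension
$d\geq3$ no bound on the size of the gaps is sufficient.
\end{abstract}
\maketitle

\section{Introduction}

We determine the cones $S\subset\RR^d$ from which the equation
\begin{equation}\label{eq:system}
 \dot\varphi+H\varphi=\indic_S\,k,\qquad \varphi(0)=\varphi_0\in L^2(\RR^d),
 \qquad H=-\Delta+|x|^2,
\end{equation}
can be steered to zero in finite time by a square integrable control $k$.

Null-controllability of \eqref{eq:system} is known for thick sets
\cite{BPS18,BJPS21}, for sets whose gaps grow like $|x|^{1-\eps}$ \cite{MPS23},
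and, by the work of Dicke, Seelmann, and Veseli\'c \cite{DSV23}, for such sets
with subexponentially decaying density; see \cite{Mar22,Wan24} for other power
potentials. These results rest on a spectral inequality
\begin{equation}\label{eq:spectral}
 \norm{f}_{L^2(\RR^d)}\leq C\e^{CN^\zeta}\norm{f}_{L^2(S)},\qquad f\in\cE_N,
\end{equation}
with $\zeta<1$, where $\cE_N$ is the span of the Hermite functions of degree at
most $N$, and they give control in every positive time.

The gaps of a cone grow linearly. In this situation \eqref{eq:spectral} is
available with $\zeta=1$ \cite[Theorem~2.1\,(ii)]{BJPS21}, so that the cost of
observation and the gain from dissipation are of the same order. This estimate
cannot decide the matter. Indeed, it holds for a half-space, and Miller
\cite[Theorem~1.10]{Mil08} proved that \eqref{eq:system} is not
null-controllable from a half-space in any time. For the potentials $|x|^{2m}$
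with integer $m\geq2$, on the other hand, every non-empty open cone is a
control set \cite{Mil08,DM12}. The harmonic oscillator is thus the borderline
model, and it is the one for which the shape of the cone matters. We address
the following two questions.

\subsection*{Sensor sets that omit directions}
\emph{Which sets of directions have to be observed?} We give a necessary and
sufficient condition for arbitrary measurable cones. It is a statement about the
\emph{wave} equation on the compact sphere $\Sph^{d-1}$, with critical time
$\pi/2$. As a consequence, the geometric control condition of Rauch--Taylor and
Bardos--Lebeau--Rauch \cite{RT74,BLR92} for arcs of length $\pi/2$ is sufficient
for \eqref{eq:system}. Moreover, if large times are allowed, the density
hypothesis of \cite{DSV23} is needed only near such a cone.

\subsection*{The size of the gaps}
For the ordinary heat equation on $\RR^d$ the control sets are the thick sets
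\cite{EV18,WWZZ19}, and every obstruction is detected by a Gaussian placed in a
gap. \emph{Is controllability from a cone likewise decided by its largest gap?}
We show that the answer is positive for open cones of revolution, but negative
for general cones as soon as $d\geq3$. There are open cones with arbitrarily
narrow gaps from which \eqref{eq:system} is not null-controllable in any time.
Table~\ref{table} summarizes the geometric results.

\begin{table}[ht]
\centering
\begin{tabular}{|m{5.9cm}|m{5.6cm}|}
\hline
base of the open cone & null-controllable in some time\\
\hline\hline
meets every arc of length $\pi/2$ & yes\\
\hline
misses a cap of radius $\pi/4$ & no\\
\hline
symmetric about an axis & if and only if it meets every cap of radius $\pi/4$\\
\hline
small neighborhood of a finite set without antipodal pairs, $d\geq3$ &
no, however dense the finite set is\\
\hline
\end{tabular}
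\vspace{1em}
\caption{Null-controllability of \eqref{eq:system} from cones}
\label{table}
\end{table}

\subsection*{Outline}
Section~\ref{sec:main} contains the main results and their relation to earlier
work. In Section~\ref{sec:application} we apply them to sets of decaying
density. Section~\ref{sec:core} reduces the characterization to a single
implication, Theorem~\ref{thm:core}. The special solutions in the plane on which
this implication rests are constructed in Section~\ref{sec:planar}, and its
proof follows in Section~\ref{sec:proof}. The geometric criteria are derived in
Section~\ref{sec:geometry}.

\section{Main results and discussion}\label{sec:main}

Throughout, $d\geq2$ and $\Sph=\Sph^{d-1}$. The cone with measurable base
$\omega\subset\Sph$ is
\[
 S_\omega=\{r\sigma\colon r>0,\ \sigma\in\omega\}.
\]
Let $\cH_l$ be the space of spherical harmonics of degree $l$, identified with
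the homogeneous harmonic polynomials of that degree, and let $\cP$ be the space
of finite sums $Y=\sum_lY_l$ with $Y_l\in\cH_l$. The operator
\[
 D=\bigl(-\Delta_{\Sph}+(d/2-1)^2\bigr)^{1/2}
\]
acts on $\cH_l$ as multiplication by $\nu_l=l+d/2-1$. For $Y\in\cP$, the
function $W(\phi)=\cos(\phi D)Y$ is entire in $\phi$ and solves the wave
equation $W''+D^2W=0$ with $W(0)=Y$ and $W'(0)=0$. We write
\[
 \cR_{\theta,b}=\{\phi\in\CC\colon|\re\phi|\leq\theta,\ |\im\phi|\leq b\}.
\]

By duality, see, e.g., \cite{TW09}, null-controllability of \eqref{eq:system}
in time $T$ is equivalent to the observability estimate
\begin{equation}\label{eq:obs}
 \norm{u(T)}_{L^2(\RR^d)}\leq C\norm{u}_{L^2((0,T)\times S)}
 \quad\text{for all}\quad u(t)=\e^{-tH}f,\ f\in L^2(\RR^d).
\end{equation}

\begin{definition}
A measurable set $S\subset\RR^d$ is a \emph{control set} if \eqref{eq:obs}
holds for some $T>0$.
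\end{definition}

\begin{theorem}\label{thm:main}
For measurable $\omega\subset\Sph$ the following are equivalent.
\begin{enumerate}[(i)]
\item The cone $S_\omega$ is a control set.
\item There are $a\geq1$ and $C>0$ such that every harmonic polynomial $h$
satisfies
\begin{equation}\label{eq:harmonic}
 \int_{\RR^d}|h(x)|^2\e^{-a|x|^2}\dd x
 \leq C\int_{S_\omega}|h(x)|^2\e^{-|x|^2}\dd x.
\end{equation}
\item There are $\theta\in(0,\pi/4)$, $b\geq0$, and $C>0$ such that
\begin{equation}\label{eq:wave}
 \norm{Y}_{L^2(\Sph)}\leq C\sup_{\phi\in\cR_{\theta,b}}
 \norm{\cos(\phi D)Y}_{L^2(\omega)}\quad\text{for all}\quad Y\in\cP.
\end{equation}
\item For every $T>0$ there is $K>0$ such that each initial value $\varphi_0$
with $\e^{K|x|^2}\varphi_0\in L^2(\RR^d)$ can be steered to zero in time $T$ for
the ordinary heat equation $\dot\varphi-\Delta\varphi=\indic_{S_\omega}k$, with
$k\in L^2((0,T)\times\RR^d)$.
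\end{enumerate}
Moreover, if \eqref{eq:obs} holds for $S_\omega$ in time $T$, then (ii) holds
with $a=\e^{4T}$. Conversely, (ii) implies \eqref{eq:obs} in a time that depends
only on $a$, and neither on $\omega$ nor on $d$.
\end{theorem}

The functions $h\e^{-|x|^2/2}$ with $h$ harmonic form only a thin subspace of
the finite combinations of Hermite functions. Condition (ii) says that it
suffices to test on this subspace. This fails for $d=1$, where the half-line
satisfies (ii) but is not a control set. Condition (iv) should be compared with
the lack of null-controllable data for the heat equation on a half-space found
by Micu and Zuazua \cite{MZ01}.

Condition (iii) leads to geometric criteria. Below, an \emph{arc} is an open arc
of a great circle and a \emph{cap} is an open geodesic ball in $\Sph$.

\begin{theorem}\label{thm:geometry}
Let $\omega\subset\Sph$ be measurable.
\begin{enumerate}[(a)]
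\item If $\omega$ is open and meets every arc of length $\pi/2$, then
$S_\omega$ is a control set. If it meets every arc of length $L<\pi/2$, the
control time can be chosen to depend only on $L$.
\item If $\omega$ misses a cap of radius $\theta\leq\pi/4$ up to a null set,
then \eqref{eq:obs} for $S_\omega$ requires $\e^{-4T}\leq\cos2\theta$. In
particular, $S_\omega$ is not a control set if $\theta=\pi/4$.
\item Let $d\geq3$, and let $\omega$ be open and invariant under all rotations
about an axis. Then $S_\omega$ is a control set if and only if $\omega$ meets
every cap of radius $\pi/4$.
\end{enumerate}
\end{theorem}

Part (b) is a routine test with Gaussians, in the spirit of the negative results
in \cite{Mil08}. For $d=2$, the arcs in (a) are the critical caps in (b). Our
interest is in $d\geq3$, where the two conditions are far apart.

\begin{example}
Let $d\geq3$. The circular cone $\{x_1>|x|\cos\alpha\}$ is a control set if and
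only if $\alpha>3\pi/4$. The double cone $\{|x_1|>|x|\cos\alpha\}$ is a control
set if and only if $\alpha>\pi/4$. For $\alpha\leq\pi/2$ its base misses an
entire great circle, so the condition in (a) is not necessary.
\end{example}

The necessary condition in (b) is not sufficient either, even if $\pi/4$ is
replaced by an arbitrarily small number.

\begin{theorem}\label{thm:rays}
Let $d\geq3$, and let $e_1,\dots,e_M\in\Sph$ satisfy $e_i\neq\pm e_k$ for
$i\neq k$. Then there are an open set $\omega\subset\Sph$ containing all $e_i$
and a non-constant harmonic function $h$ on $\RR^d$ with
\[
 |h(x)|\leq C\e^{C|x|^{3/2}}\quad\text{on }\RR^d
 \qquad\text{and}\qquad \sup_{S_\omega}|h|<\infty.
\]
The cone $S_\omega$ is not a control set.
\end{theorem}

By contrast, suppose that finitely many great hyperspheres cut $\Sph$ into cells
of diameter less than $\pi/2$. Then the cone over \emph{every} neighborhood of
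their union is a control set, by Theorem~\ref{thm:geometry}\,(a).

\begin{remark}
Passing from waves to heat flows goes back to Russell \cite{Rus73}, and
transmutation formulas for this purpose were developed in \cite{Mil06,EZ11}. In
these works both equations are posed on the same domain. Here the waves live on
the cross-section of the cone, as in the functional calculus of Cheeger and
Taylor \cite{CT82}, and their time variable is the polar angle of an auxiliary
plane. Our kernel is a solution in a planar sector of opening less than
$\pi/2$. The same angle occurs in Escauriaza's counterexample to backward
uniqueness, see \cite{LS12}. We build the kernel from a series in time
derivatives, as in Tychonoff's example and in the flatness method \cite{MRR14}.
Disproving observability by polynomial approximation, as we do for
Theorem~\ref{thm:rays}, is an idea used by Koenig \cite{Koe17} for the Grushin
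equation.
\end{remark}

\begin{remark}
For general cones in dimension $d\geq3$ the characterization in
Theorem~\ref{thm:main} is analytic, and we do not know a purely geometric
equivalent. The minimal control time is bounded from both sides in terms of the
best exponent $a$ in \eqref{eq:harmonic}, but we do not compute it.
\end{remark}

\section{Application to sensor sets of decaying density}\label{sec:application}

Let $\Lambda_\rho(k)=k+(-\rho/2,\rho/2)^d$. It is shown in \cite{DSV23} that
\eqref{eq:system} is null-controllable in every time if condition
\eqref{eq:density} below holds for all $k\in(\rho\ZZ)^d$. For large times, whole
cones of cubes may be left out.

\begin{theorem}\label{thm:density}
Let $S_\omega$ be a control set, and let $\omega'\subset\Sph$ be an open
neighborhood of $\overline\omega$. Let $\rho>0$, $\gamma\in(0,1)$, and
$\beta\in[0,1)$. If a measurable set $S\subset\RR^d$ satisfies
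\begin{equation}\label{eq:density}
 |S\cap\Lambda_\rho(k)|\geq\gamma^{1+|k|^\beta}\rho^d
\end{equation}
for all but finitely many $k\in(\rho\ZZ)^d\cap S_{\omega'}$, then $S$ is a
control set.
\end{theorem}

\begin{example}
For $d\geq3$, $\alpha>\pi/4$, and $R>0$, the truncated double cone
$\{|x|>R,\ |x_1|>|x|\cos\alpha\}$ contains a control set of finite measure.
\end{example}

We use two known estimates. The first is Kovrijkine's inequality \cite{Kov01}:
if a set $E$ has relative measure at least $\gamma'$ in every axis-parallel cube
of side $\ell$, and $\widehat G$ is supported in $B(0,\xi_0)$, then
\begin{equation}\label{eq:kov}
 \norm{G}_{L^2(\RR^d)}\leq(C_d/\gamma')^{C_d(1+\ell\xi_0)}\norm{G}_{L^2(E)}.
\end{equation}
The second is propagation of smallness, see \cite[Theorem~4]{AEWZ14}: for
$E\subset B(0,R)$ of positive measure there are $C>0$ and $\vartheta\in(0,1)$
such that all entire functions $F$ satisfy
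\begin{equation}\label{eq:smallness}
 \sup_{B(0,R)}|F|\leq C\norm{F}_{L^2(E)}^\vartheta
 \sup_{z\in\CC^d,\,|z|\leq C}|F(z)|^{1-\vartheta}.
\end{equation}

\begin{lemma}\label{lem:local}
In the situation of Theorem~\ref{thm:density}, for every $\eps>0$ there is
$C_*\geq1$ with the following property. If $A\geq1$ and $F$ is entire with
$|F(z)|\leq X\e^{A(1+|z|^2)}$ on $\CC^d$, then
\[
 \norm{\e^{-\eps A|x|^2}F}_{L^2(S_\omega)}
 \leq\e^{C_*A}\norm{F}_{L^2(S)}+\e^{-A}X.
\]
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $A$, $F$, or $x$. Choose
$\delta\in(0,1/4)$ with $B(x,2\delta|x|)\subset S_{\omega'}$ for all
$x\in S_\omega$, and let $B=3+6/\delta^2$. Fix $x\in S_\omega$ with $R=|x|$
large, and set $G(z)=F(z)\e^{-BA(z-x)\cdot(z-x)}$. For $y,v\in\RR^d$,
\[
 |G(x+y+\ii v)|\leq X\exp\bigl(3AR^2-(B-2)A|y|^2+(B+1)A|v|^2\bigr).
\]
Hence the $L^2$-norm of $G$ outside $B(x,\delta R)$ is at most
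$CX\e^{-3AR^2}$. A shift of contour gives
$|\widehat G(\xi)|\leq CX\exp(3AR^2-|\xi|^2/(4(B+1)A))$. Thus $G=G_1+G_2$, where
$\widehat G_1$ is supported in $B(0,CAR)$ and the $L^2$- and $L^\infty$-norms of
$G_2$ are at most $CX\e^{-3AR^2}$.

The set $E=S\cup(\RR^d\setminus B(x,\delta R))$ has relative measure at least
$2^{-d}\gamma^{1+(2R)^\beta}$ in every axis-parallel cube of side $2\rho$. We
apply \eqref{eq:kov} to $G_1$ and use
$|G_1(x)|\leq C(AR)^{d/2}\norm{G_1}_{L^2}$ to obtain
\[
 |F(x)|\leq\e^{CAR^{1+\beta}}\bigl(\norm{F}_{L^2(S)}+X\e^{-3AR^2}\bigr).
\]
Since $\beta<1$, for large $R_0$ the part of the norm in the lemma that comes
from $|x|\geq R_0$ is at most $C\norm{F}_{L^2(S)}+\e^{-A}X/2$. On $B(0,R_0)$ we
use \eqref{eq:smallness} with $E=S\cap B(0,R_0)$ and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We rely on Lemma~\ref{lem:mehler} and Theorem~\ref{thm:core} below, whose proofs
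do not use the present section. Let $T$ and $c$ be as in \eqref{eq:weighted},
and let $K_1$ and $c_1$ be as in \eqref{eq:short}. Let $u(t)=\e^{-tH}f$ with
$f\in\cE_N$ for some $N$, and write $\mathcal O=\norm{u}_{L^2((0,T+1)\times S)}$.
The following absorption is a variant of the telescoping argument in
\cite{Mil10}.

Take $C_*$ from Lemma~\ref{lem:local} for $\eps=c_1/(2K_1)$, and choose
$\eta\in(0,1/2)$ with $(2C_*-1)/(1-\eta)\leq2C_*-1/2$. For $0<t\leq T+1$ set
\[
 \tau(t)=\eta\min\{t,1\},\quad A(t)=\frac{K_1}{\tau(t)},\quad
 X(t)=\sup_{z\in\CC^d}|u(t,z)|\e^{-A(t)(1+|z|^2)}.
\]
For $s\in(t-\tau(t),t)$ we have $A(s)\leq A(t)/(1-\eta)$. Therefore
\eqref{eq:short} on this interval and Lemma~\ref{lem:local} give
\[
 X(t)\leq\e^{2C_*A(t)}\mathcal O+\sup_{t-\tau(t)<s<t}\e^{-A(s)}X(s).
\]
The quantity $Z=\sup_t\e^{-2C_*A(t)}X(t)$ is finite because $f\in\cE_N$, and it
satisfies $Z\leq\mathcal O+\e^{-1/2}Z$. Hence $X(t)\leq C\mathcal O$ for
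$1\leq t\leq T+1$. A second application of Lemma~\ref{lem:local} yields
$\norm{\e^{-c|x|^2}u}_{L^2((1,T+1)\times S_\omega)}\leq C\mathcal O$. By
\eqref{eq:weighted} we conclude that $\norm{u(T+1)}_{L^2}\leq C\mathcal O$, and
the claim follows by density.
\end{proof}

\section{Two reductions and the core theorem}\label{sec:core}

In this section we prove the implications
(i)$\Rightarrow$(iv)$\Rightarrow$(ii)$\Rightarrow$(iii) of
Theorem~\ref{thm:main} and state the result that closes the circle. The first
reduction uses only that cones are invariant under dilations.

\begin{lemma}\label{lem:mehler}
We have (i)$\Rightarrow$(iv)$\Rightarrow$(ii). If \eqref{eq:obs} holds for
$S_\omega$ in time $T$, then (ii) holds with $a=\e^{4T}$, and there are
$K_1\geq1$ and $c_1>0$ such that
\begin{equation}\label{eq:short}
 |u(\tau,z)|\leq\e^{K_1(1+|z|^2)/\tau}
 \norm{\e^{-c_1|x|^2/\tau}u}_{L^2((0,\tau)\times S_\omega)}
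\end{equation}
for all $u(t)=\e^{-tH}f$, $\tau\in(0,1]$, and $z\in\CC^d$.
\end{lemma}

\begin{proof}
Let $w(s)=\e^{s\Delta}w(0)$, where $w(0)$ is in $L^2(\RR^d)$ or a polynomial. By
Mehler's formula,
\begin{equation}\label{eq:mehler}
 u(t,x)=\e^{-dt-|x|^2/2}\,w(s,\e^{-2t}x),\qquad s=(1-\e^{-4t})/4,
\end{equation}
equals $\e^{-tH}u(0)$. For every cone $S$, including $\RR^d$, we have
\[
 \norm{u(t)}_{L^2(S)}^2=\int_S|w(s,y)|^2\exp(-\e^{4t}|y|^2)\dd y.
\]
Assume \eqref{eq:obs} for $S_\omega$. The choice $w\equiv h$ gives (ii) with
$a=\e^{4T}$. For $w(0)\in L^2(\RR^d)$ we obtain constants $K,c,C>0$ with
\begin{equation}\label{eq:free}
 \norm{\e^{-K|y|^2/s}w(s)}_{L^2(\RR^d)}
 \leq Cs^{-1/2}\norm{\e^{-c|y|^2/s}w}_{L^2((0,s)\times S_\omega)},
\end{equation}
first for $s=(1-\e^{-4T})/4$ and then, by parabolic scaling, for all $s>0$.
By duality, (iv) is equivalent to the estimates
\begin{equation}\label{eq:dualfree}
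 \norm{\e^{-K|y|^2}w(T)}_{L^2(\RR^d)}\leq C\norm{w}_{L^2((0,T)\times S_\omega)},
\end{equation}
with $K$ and $C$ depending on $T$. Thus (iv) follows from \eqref{eq:free}.

Next assume \eqref{eq:dualfree}, and insert the Appell transform
\[
 w(s,x)=(1+s)^{-d/2}\e^{-|x|^2/(4(1+s))}h\bigl(x/(1+s)\bigr)
\]
of a harmonic polynomial $h$. Since
$\norm{w(s)}_{L^2(S)}^2=\int_S|h|^2\e^{-(1+s)|y|^2/2}\dd y$ for cones $S$, this
gives (ii) after a dilation.

It remains to derive \eqref{eq:short} from \eqref{eq:free}. The formula for the
heat kernel at time $s/(8K)$ and the Cauchy--Schwarz inequality show that
\[
 |w(s+s/(8K),z)|\leq Cs^{-d/4}\e^{10K|z|^2/s}
 \norm{\e^{-K|y|^2/s}w(s)}_{L^2(\RR^d)},\qquad z\in\CC^d.
\]
Every $u(t)=\e^{-tH}f$ has the form
$u(t,x)=\e^{dt+x\cdot x/2}w((\e^{4t}-1)/4,\e^{2t}x)$ with
$w(0)=\e^{-|x|^2/2}f$. As $(\e^{4\tau}-1)/4$ is comparable to $\tau$ for
$\tau\leq1$, this proves \eqref{eq:short}.
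\end{proof}

The second reduction is a Borel summation of order two, which is where the angle
$\pi/4$ first appears.

\begin{lemma}\label{lem:borel}
Condition (ii) implies (iii) with $\cos2\theta=1/(32a)$ and $\e^{2b}=32a$.
\end{lemma}

\begin{proof}
For $Y\in\cP$ let $B(z)=\sum_lz^lY_l$, and let $\mathcal O(Y)$ denote the
supremum in \eqref{eq:wave}. Laplace inversion shows that the harmonic
polynomial
\[
 h(r\sigma)=\sum_l\frac{(8a)^{l/2}r^l}{\Gamma(l/2+5/4)}Y_l(\sigma)
\]
satisfies
\[
 h(r\,\cdot)=\frac{r^{-1/2}}{2\pi\ii}\int_{\re s=1/4}
 \e^{sr^2}B\bigl((8a/s)^{1/2}\bigr)s^{-5/4}\dd s.
\]
The points $z=(8a/s)^{1/2}$ run through the loop
\[
 \Sigma=\{z\colon\re z^{-2}=1/(32a),\ |\arg z|<\pi/4\}.
\]
Hence the right-hand side of \eqref{eq:harmonic} is at most
$C\sup_\Sigma\norm{B(z)}_{L^2(\omega)}^2$. By Stirling's formula, its left-hand
side equals
\[
 \sum_l\frac{8^l\,\Gamma(l+d/2)}{2a^{d/2}\,\Gamma(l/2+5/4)^2}
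 \norm{Y_l}_{L^2(\Sph)}^2\geq c\sum_l9^l\norm{Y_l}_{L^2(\Sph)}^2.
\]
For $|z|\leq1$ we have $\norm{B(z)}_{L^2(\Sph)}\leq\norm{Y}_{L^2(\Sph)}$. If
$z\in\Sigma$ and $|z|\geq1$, then $z=\e^{\ii\phi}$ with $\phi\in\cR_{\theta,b}$,
and
\[
 B(z)=2z^{1-d/2}\cos(\phi D)Y-z^{2-d}B(1/z).
\]
Altogether,
\begin{equation}\label{eq:compact}
 \norm{Y_l}_{L^2(\Sph)}\leq C\,3^{-l}\bigl(\mathcal O(Y)+\norm{Y}_{L^2(\Sph)}\bigr),
 \qquad l\in\NN_0.
\end{equation}
Suppose that \eqref{eq:wave} fails. Then there are normalized $Y^{(n)}\in\cP$
with $\mathcal O(Y^{(n)})\to0$. By \eqref{eq:compact}, a subsequence converges in
$L^2(\Sph)$ to a non-zero real analytic function. Since $0\in\cR_{\theta,b}$, the
limit vanishes almost everywhere on $\omega$. But $\omega$ has positive measure,
by \eqref{eq:harmonic} with $h=1$, and $\Sph$ is connected. This is a
contradiction.
\end{proof}

For the remaining implication we may allow an exponential loss in the wave
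estimate, of the kind studied by Lebeau \cite{Leb92}.

\begin{hypothesis}
There are $\theta\in(0,\pi/4)$, $b,A\geq0$, and $C>0$ such that
\[
 \norm{\e^{-AD}Y}_{L^2(\Sph)}\leq C\sup_{\phi\in\cR_{\theta,b}}
 \norm{\cos(\phi D)Y}_{L^2(\omega)}\quad\text{for all}\quad Y\in\cP.
\]
\end{hypothesis}

\begin{theorem}\label{thm:core}
Assume Hypothesis (W). Then there are $T,c>0$, depending only on $\theta$, $b$,
and $A$, and a constant $C>0$ such that
\begin{equation}\label{eq:weighted}
 \norm{u(T)}_{L^2(\RR^d)}\leq C\norm{\e^{-c|x|^2}u}_{L^2((0,T)\times S_\omega)}
\end{equation}
for all $u(t)=\e^{-tH}f$ with $f\in L^2(\RR^d)$.
\end{theorem}

The proof occupies the next two sections. Together with
Lemmas~\ref{lem:mehler} and~\ref{lem:borel}, it establishes
Theorem~\ref{thm:main}, including the assertions about the time.

\section{Solutions in a planar sector that vanish in finite time}\label{sec:planar}

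Fix $\cR=\cR_{\theta,b}$ with $0<\theta<\pi/4$ and $b>0$. In this section the
positive constants $c$, $C$, and $K$ depend only on $\cR$ and may change from
line to line. We consider
\[
 \cL=\partial_r^2+r^{-1}\partial_r+r^{-2}\partial_\phi^2-r^2,\qquad r>0,
\]
which is $-H$ in planar polar coordinates, but we allow the angle $\phi\in\cR$ to
be complex. All functions below are continuous, and holomorphic in $\phi$ in the
interior of $\cR$. Derivatives in $t$ and $r$ are taken in the sense of
distributions.

We first solve a Cauchy problem with data on the ray $\phi=0$. For
$\eta\in(0,\pi/4)$ let
\[
 \cK=\bigl\{\tfrac12\cosh\zeta\colon|\im\zeta|<\eta\bigr\}.
\]
This is a convex neighborhood of $[1/2,\infty)$ bounded by a branch of a
hyperbola. It is stable under the addition of numbers $k$ with
$|\arg k|\leq\eta$.

\begin{lemma}\label{lem:cauchy}
If $\eta$ is small enough, there are functions $E_j(\kappa,r,\phi)$,
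$j\in\NN_0$, on $\cK\times(0,\infty)\times\cR$ that are holomorphic in $\kappa$,
even in $\phi$, and satisfy
\[
 \cL E_0=0,\quad E_0|_{\phi=0}=\e^{-\kappa r^2},\qquad
 \cL E_j=E_{j-1},\quad E_j|_{\phi=0}=0\quad(j\geq1),
\]
as well as
\begin{equation}\label{eq:Ej}
 |E_j|\leq\frac{(Cr)^{2j}}{(2j)!}\,\e^{-cr^2\re\kappa}
 \qquad\text{and}\qquad|E_0-1|\leq C|\kappa|r^2.
\end{equation}
\end{lemma}

\begin{proof}
In the Levi-Civita coordinates $p=r^2\cos2\phi$ and $q=r^2\sin2\phi$ we have
\[
 \cL=4r^2\bigl(\partial_p^2+\partial_q^2-\tfrac14\bigr)
 \quad\text{and}\quad
 \re p-|\im q|=r^2\cos(2\re\phi)\,\e^{-2|\im\phi|}.
\]
Since $\theta<\pi/4$ and $|p|+|q|\leq Cr^2$, we can choose $\eta$ so small that
\[
 \ell:=\re p-|\im q|-(|p|+|q|)\tan\eta\geq cr^2\quad\text{for all}\quad\phi\in\cR.
\]
For $\kappa=\frac12\cosh\zeta\in\cK$ let $\varpi(\kappa)=\frac12\sinh\zeta$. This
is a square root of $\kappa^2-1/4$, and its sign will not matter. We have
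$|\re\varpi|\leq\re\kappa$ and $|\im\kappa|,|\im\varpi|\leq\tan\eta\,\re\kappa$.
With $m=|\im q|+|q|\tan\eta$, it follows that
\begin{equation}\label{eq:exponents}
 |\im(q\varpi(\kappa))|\leq m\re\kappa,\qquad\re(\kappa p)\geq(\ell+m)\re\kappa.
\end{equation}

Set $E_0=\e^{-\kappa p}\cos(q\varpi(\kappa))$. By \eqref{eq:exponents}, the
numbers $-\kappa p\pm\ii q\varpi$ have real part at most $-\ell\re\kappa$, and
their modulus is at most $C|\kappa|r^2$. This proves all assertions on $E_0$.

To obtain $E_j$ from $E_{j-1}$, we divide by $4r^2$ by means of the identity
\[
 r^{-2}=\int_0^\infty\e^{-kp}J_0(kq)\dd k
\]
for the Bessel function $J_0$, and apply Duhamel's formula in $q$ to each
exponential in $p$. The result is
\[
 E_j=4^{-j}\int\!\!\int\e^{-\kappa_jp}\cos(s_1q\varpi_0)
 \prod_{i=1}^jJ_0(s_ik_iq)\,
 \frac{q\sin((s_{i+1}-s_i)q\varpi_i)}{\varpi_i}\dd s\dd k.
\]
Here the integration is over $k\in(0,\infty)^j$ and
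$0=s_0<s_1<\dots<s_j<s_{j+1}=1$, and we write $\kappa_i=\kappa+k_1+\dots+k_i$
and $\varpi_i=\varpi(\kappa_i)$.

Each of $|\cos z|$, $|z^{-1}\sin z|$, and $|J_0(z)|$ is at most $\e^{|\im z|}$.
Moreover, summation by parts gives
\[
 \sum_{i=0}^j(s_{i+1}-s_i)\re\kappa_i+\sum_{i=1}^js_ik_i=\re\kappa_j.
\]
By \eqref{eq:exponents}, the modulus of the integrand is therefore at most
\[
 |q|^{2j}\e^{-\ell\re\kappa_j}\prod_{i=1}^j(s_{i+1}-s_i).
\]
Integration yields $|E_j|\leq(|q|^2/(4\ell))^j\e^{-\ell\re\kappa}/(2j)!$, which
proves \eqref{eq:Ej}. The same bound shows that the integral converges locally
uniformly for $\kappa\in\cK$ and $(p,q)\in\CC^2$ with $\ell>0$. It thus defines
a holomorphic function, which may be differentiated under the integral sign.
Finally, the integrand is even in $q$ and vanishes for $q=0$.
\end{proof}

For $\nu\geq0$ and $n\in\NN_0$, let $L_n^\nu$ be the Laguerre polynomial and
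\[
 g_{\nu,n}(r)=\Bigl(\frac{2\,n!}{\Gamma(n+\nu+1)}\Bigr)^{1/2}
 r^\nu L_n^\nu(r^2)\e^{-r^2/2},\qquad\lambda_{\nu,n}=4n+2\nu+2.
\]
For fixed $\nu$ the $g_{\nu,n}$ form an orthonormal basis of
$L^2((0,\infty),r\dd r)$, and $(\cL+\lambda_{\nu,n})(g_{\nu,n}\cos\nu\phi)=0$.
The next result says that in the sector each of these modes can be switched off
within a fixed time, at a cost exponential in the eigenvalue.

\begin{proposition}\label{prop:null}
There are $T_0,K\geq1$ and $c>0$, depending only on $\cR$, with the following
property. For $\nu\geq3$ and $n\in\NN_0$ write $g=g_{\nu,n}$ and
$\lambda=\lambda_{\nu,n}$. Then there is a solution $U$ of $\partial_tU=\cL U$
on $(0,T_0)\times(0,\infty)\times\cR$, even in $\phi$, such that
\begin{equation}\label{eq:null}
 \bigl|U(t,r,\phi)-\indic_{(0,T_0/2)}(t)\,\e^{-\lambda t}g(r)\cos\nu\phi\bigr|
 \leq K^\lambda r^2\e^{-c(1+r^2)/\tau^2},
\end{equation}
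where $\tau=\min\{t,T_0-t\}/T_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Representation of the data.}
Fix $\delta\in(0,1/12)$ such that the closed disc with center $1/2$ and radius
$3\delta$ lies in $\cK$. We claim that there is a complex measure $\mu$,
supported within distance $\delta$ of $[1/2,\infty)$, with
\begin{equation}\label{eq:mu}
 \int\e^{-\kappa r^2}\dd\mu(\kappa)=g(r)\Bigl(\frac{1+r^2}{\pi}\Bigr)^{1/2},
 \qquad\int|\kappa|\dd|\mu|(\kappa)\leq K^\lambda.
\end{equation}
Indeed, $g(r)=\e^{-r^2/2}\sum_{i\leq n}c_ir^{\nu+2i}$ with
$|c_i|\leq K^\lambda\Gamma(\nu+1)^{-1/2}/i!$, by the explicit formula for
$L_n^\nu$. Since $\Gamma(1+\nu/2)^2\leq\Gamma(1+\nu)$, this gives
$|c_i|\,\Gamma(2+\nu/2+i)\leq K^\lambda$. We use the identities
\begin{align*}
 r^{2s}&=\frac{\Gamma(1+s)}{2\pi\ii}\int_{\mathcal C}\e^{-kr^2}(-k)^{-1-s}\dd k,\\
 \Bigl(\frac{1+r^2}{\pi}\Bigr)^{1/2}&=\frac{1+r^2}{\pi}\int_\RR\e^{-y^2(1+r^2)}\dd y.
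\end{align*}
The first is Hankel's formula, where $\mathcal C$ is the suitably oriented
boundary of the $\delta$-neighborhood of $[0,\infty)$. We need it for
$s=\nu/2+i$ and $s=\nu/2+i+1$. These exponents are at least $3/2$, so that
$\int_{\mathcal C}(1+|k|)|k|^{-1-s}|\mathrm dk|\leq K^s$. Setting
$\kappa=1/2+k+y^2$ proves \eqref{eq:mu}. Letting $r\to0$ there, we also find
that $\int\dd\mu=0$.

\emph{Step 2: A decomposition of the mode.}
Choose $\delta'>0$ so small that for every $s$ in
\[
 \Omega=\{s\in\CC\colon|\im s|<\delta'(1+|\re s|)\}
\]
the number $s^2$ lies within distance $\delta$ of the sector
$\{|\arg k|\leq\eta\}$. For $s\in\Omega$ and $\kappa$ in the support of $\mu$ we
then have $\kappa+s^2\in\cK$ and $\re(\kappa+s^2)\geq c(1+|s|^2)$. Define
\[
 G_j(s,r,\phi)=\e^{-s^2}\int E_j(\kappa+s^2,r,\phi)\dd\mu(\kappa).
\]
These functions are holomorphic in $s\in\Omega$, and \eqref{eq:Ej} gives
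\begin{equation}\label{eq:Gj}
 |G_j|\leq K^\lambda\e^{-c(1+|s|^2)(1+r^2)}\cdot
 \begin{cases}r^2,&j=0,\\(Cr)^{2j}/(2j)!,&j\geq1.\end{cases}
\end{equation}
For $j=0$ and $r\leq1$ we have used here that $\int\dd\mu=0$, together with the
bound on $E_0-1$.

The function $V=\sum_j(-\lambda)^j\int_\RR G_j\dd s$ is even in $\phi$ and solves
$(\cL+\lambda)V=0$. By \eqref{eq:mu}, it satisfies $V|_{\phi=0}=g$. These
properties determine all Taylor coefficients of $V$ at $\phi=0$, and hence
$V=g\cos\nu\phi$.

\emph{Step 3: The time cutoff.}
The function $\psi(t)=T_0/(T_0-t)-T_0/t$ increases from $-\infty$ to $\infty$ on
$(0,T_0)$ and vanishes at $T_0/2$. Set
\begin{align*}
 U&=\sum_{j\geq0}\partial_t^j\Bigl(\e^{-\lambda t}\int_{\psi(t)}^\infty G_j\dd s\Bigr),&
 U^-&=\sum_{j\geq0}\partial_t^j\Bigl(\e^{-\lambda t}\int_{-\infty}^{\psi(t)}G_j\dd s\Bigr).
\end{align*}
By Step 2, the termwise sum of the two series converges to
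$\e^{-\lambda t}g\cos\nu\phi$.

We estimate the first series for $t\geq T_0/2$, where $\psi(t)\geq0$ and
$1+\psi(t)\geq1/(2\tau)$. Let $\eps\leq1/2$. For complex $t'$ with
$|t'-t|\leq\eps T_0\tau$ we have $|\e^{-\lambda t'}|\leq1$ and
\[
 |\psi(t')-\psi(t)|\leq4\eps/\tau\leq8\eps(1+\psi(t)).
\]
We fix $\eps$, depending only on $\delta'$, such that the disc of the latter
radius about $\psi(t)$ lies in $\Omega$ and $1+|s|\geq1/(4\tau)$ on it. We
integrate from $\psi(t')$ to $\psi(t)$ and then along the real axis. By
\eqref{eq:Gj} and Cauchy's estimates in $t'$, the sum of the moduli of the terms
of the first series is at most
\[
 K^\lambda\e^{-c(1+r^2)/\tau^2}\Bigl(r^2+\sum_{j\geq1}\frac{j!}{(2j)!}\,y^j\Bigr),
 \qquad y=\frac{C^2r^2}{\eps T_0\tau},
\]
with constants independent of $T_0$. The sum over $j$ is at most $y\e^y$. We now
choose $T_0\geq1$ so large that $C^2/(\eps T_0)\leq c/2$. After adjusting $K$ and
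$c$, the whole expression is then bounded by the right-hand side of
\eqref{eq:null}. The same argument applies to $U^-$ for $t\leq T_0/2$.

Consequently, the series for $U$ converges locally uniformly on the whole
domain, and \eqref{eq:null} holds. Since $\cL G_0=0$ and $\cL G_j=G_{j-1}$,
termwise differentiation gives $\cL U=\partial_tU$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{sec:proof}

We use Proposition~\ref{prop:null} for the rectangle
$\cR=\cR_{\theta',b+1}$ with $\theta'=(\theta+\pi/4)/2$. Let $T_0$, $K$, and $c$
be the resulting constants, where we may assume that $c\leq1/4$. By density it
suffices to treat $u(t)=\e^{-tH}f$ with $f\in\cE_N$, provided that the constants
do not depend on $N$. Set
\[
 v(t,r)=r^{d/2-1}u(T_0-t,r\,\cdot)=\sum_{l\leq N}v_l(t,r),\qquad v_l(t,r)\in\cH_l.
\]
Separation of variables gives
\begin{equation}\label{eq:radial}
 -\partial_tv_l=(\partial_r^2+r^{-1}\partial_r-\nu_l^2r^{-2}-r^2)v_l.
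\end{equation}
The space $L^2(\RR^d)$ is the orthogonal sum of the spaces
$r^{1-d/2}g_{\nu_l,n}\otimes\cH_l$, on which $H$ acts as multiplication by
$\lambda_{\nu_l,n}$. We denote the corresponding projections by $\Pi_{l,n}$.

\begin{lemma}\label{lem:mode}
For $m\geq3$, $n\in\NN_0$, and $\lambda=\lambda_{\nu_m,n}$ we have
\[
 \norm{\Pi_{m,n}u(T_0)}_{L^2(\RR^d)}\leq C(K\e^{A/2})^\lambda
 \norm{\e^{-c|x|^2}u}_{L^2((0,T_0)\times S_\omega)}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the solution from Proposition~\ref{prop:null} for $\nu=\nu_m$ and
$g=g_{\nu,n}$. Then $\widetilde U=(\partial_\phi^2+\nu^2)U$ solves the same
equation. Since $\partial_\phi^2+\nu^2$ annihilates $\cos\nu\phi$, it follows
from \eqref{eq:null} and Cauchy's estimates that
\begin{equation}\label{eq:Utilde}
 |\widetilde U|\leq CK^\lambda r^2\e^{-c(1+r^2)/\tau^2}
\end{equation}
for $\phi$ in a neighborhood of $\cR_{\theta,b}$. We define the $\cP$-valued
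function
\[
 W(\phi)=\int_0^{T_0}\!\!\int_0^\infty v(t,r)\widetilde U(t,r,\phi)\frac{\dd r}{r}\dd t.
\]

For $V\in\{U,\widetilde U\}$ and $0<t_1<t_2<T_0$, equation \eqref{eq:radial} and
Green's formula give
\begin{equation}\label{eq:green}
 \Bigl[\int_0^\infty v_lV\,r\dd r\Bigr]_{t=t_1}^{t=t_2}
 =\int_{t_1}^{t_2}\!\!\int_0^\infty v_l\,(\partial_\phi^2+\nu_l^2)V\,\frac{\dd r}{r}\dd t.
\end{equation}
To justify this, test the equation for $V$ with $v_l$ times a cutoff in $r$. The
error terms at $r=0$ vanish in the limit because $V=O(r^2)$ while $v_l$ and
$r\partial_rv_l$ are bounded. Those at infinity vanish by Gaussian decay.

Now let $t_1\to0$ and $t_2\to T_0$. For $V=\widetilde U$, the left-hand side of
\eqref{eq:green} tends to zero by \eqref{eq:Utilde}, for every $l$. Thus
$W''+D^2W=0$, and since $W$ is even,
\[
 W(\phi)=\cos(\phi D)W(0).
\]
For $V=U$, $l=m$, and $\phi=0$, we obtain from \eqref{eq:null} that the
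component of $W(0)$ in $\cH_m$ is
\[
 -\int_0^\infty v_m(0,r)g(r)\,r\dd r.
\]
Its norm equals $\norm{\Pi_{m,n}u(T_0)}_{L^2(\RR^d)}$.

On the other hand, the restriction of $W$ to $\omega$ involves only the values
of $u$ on $S_\omega$. The Cauchy--Schwarz inequality with respect to
$r\dd r\dd t$, estimate \eqref{eq:Utilde}, and $\tau\leq1/2$ yield
\[
 \sup_{\phi\in\cR_{\theta,b}}\norm{W(\phi)}_{L^2(\omega)}
 \leq CK^\lambda\norm{\e^{-c|x|^2}u}_{L^2((0,T_0)\times S_\omega)}.
\]
The lemma follows from Hypothesis (W) for $Y=W(0)$, since $\nu\leq\lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $\Pi=\sum_{l\geq3}\sum_n\Pi_{l,n}$ and $T_1=T_0+\log K+A/2+1$. By
Lemma~\ref{lem:mode} and the convergence of $\sum_{l,n}\e^{-\lambda_{\nu_l,n}}$,
\begin{equation}\label{eq:high}
 \norm{\Pi u(t)}_{L^2(\RR^d)}\leq C\norm{\e^{-c|x|^2}u}_{L^2((0,T_0)\times S_\omega)}
 \quad\text{for all}\quad t\geq T_1.
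\end{equation}
Hypothesis (W) forces $\omega$ to have positive measure. Hence
$\norm{\cdot}_{L^2(\omega)}$ is a norm on the finite-dimensional space
$\cH_0\oplus\cH_1\oplus\cH_2$. Applying this to $(1-\Pi)u(t)$ on each sphere
$|x|=r$, we get
\[
 \norm{\e^{-c|x|^2}u(t)}_{L^2(\RR^d)}
 \leq C\norm{\e^{-c|x|^2}u(t)}_{L^2(S_\omega)}+C\norm{\Pi u(t)}_{L^2(\RR^d)}.
\]
Mehler's kernel for $\e^{-H}$ is bounded by $C\exp(-(|x|^2+|y|^2)/3)$. As
$c\leq1/4$, this implies
$\norm{u(t+1)}_{L^2}\leq C\norm{\e^{-c|x|^2}u(t)}_{L^2}$. We integrate over
$t\in(T_1,T_1+1)$ and use \eqref{eq:high} to arrive at \eqref{eq:weighted} with
$T=T_1+2$.
\end{proof}

\section{Proof of Theorems~\ref{thm:geometry} and~\ref{thm:rays}}\label{sec:geometry}

\subsection{Proof of Theorem~\ref{thm:geometry}}

We use the geometric control theorem \cite{RT74,BLR92} in the following form. If
an open set $\omega\subset\Sph$ meets every arc of length $L<2\theta$, then
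\begin{equation}\label{eq:gcc}
 \norm{Y}_{L^2(\Sph)}^2\leq C\int_{-\theta}^\theta
 \norm{\cos(\phi D)Y}_{L^2(\omega)}^2\dd\phi,\qquad Y\in\cP.
\end{equation}

(a) If the open set $\omega$ meets every arc of length $\pi/2$, then by
compactness it meets every arc of some length $L<\pi/2$. By \eqref{eq:gcc},
Hypothesis (W) holds with $A=b=0$ and any $\theta\in(L/2,\pi/4)$. The claim
follows from Theorem~\ref{thm:core}.

(b) Let $e$ be the center of the cap. For $s_0>0$ and $s=s_0\e^{-2t}$, the
function
\[
 u(t,x)=\exp\bigl(-dt-|x-se|^2/2+s^2/4\bigr)
\]
solves $\dot u+Hu=0$. Up to a null set, $S_\omega$ is disjoint from
$B(se,s\sin\theta)$. Hence
\[
 \norm{u(t)}_{L^2(S_\omega)}^2\leq C(1+s_0)^d\exp(s_0^2\cos(2\theta)/2),
\]
while $\norm{u(T)}_{L^2(\RR^d)}^2=\pi^{d/2}\exp(-2dT+s_0^2\e^{-4T}/2)$. Let
$s_0\to\infty$.

(c) Necessity is contained in (b). For sufficiency, write
$\sigma=(\cos\vartheta,\sigma'\sin\vartheta)$ with $\sigma'\in\Sph^{d-2}$, so that
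$\omega=\{\vartheta\in I\}$ for a relatively open set $I\subset[0,\pi]$. Every
point of $[0,\pi]$ has distance less than $\pi/4$ from $I$. By compactness there
are $\eps>0$ and finitely many non-degenerate compact intervals
$J\subset I\cap(\eps,\pi-\eps)$ such that each $\vartheta\in[0,\pi]$ lies within
distance $\pi/4-4\eps$ of all points of one of them. We verify Hypothesis (W)
with $\theta=\pi/4-\eps$ and $b=\eps$. Let $\mathcal O(Y)$ denote the supremum
occurring there.

Suppose first that $Y\in\cP$ is a spherical harmonic of degree $m$ in the
variable $\sigma'$. As a function of $(\phi,\vartheta)$ with values in
$L^2(\Sph^{d-2})$, the wave $W=\cos(\phi D)Y$ solves
\[
 W_{\vartheta\vartheta}-W_{\phi\phi}+(d-2)\cot\vartheta\,W_\vartheta
 =\Bigl(\frac{m(m+d-3)}{\sin^2\vartheta}+(d/2-1)^2\Bigr)W.
\]
We regard $\vartheta\in[\eps,\pi-\eps]$ as the evolution variable. For
$\vartheta_0\in J$ let
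\[
 F(\vartheta)=\int_{|\phi|\leq\pi/4-2\eps-|\vartheta-\vartheta_0|}
 \bigl(\norm{W_\vartheta}^2+\norm{W_\phi}^2+(m+1)^2\norm{W}^2\bigr)\dd\phi.
\]
The energy inequality in this characteristic triangle gives
$F(\vartheta)\leq\e^{C(m+1)}F(\vartheta_0)$. For real $|\phi|\leq\pi/4-2\eps$,
Cauchy's estimates bound $W$, $W_\phi$, and $W_{\phi\phi}$ in $L^2(J)$ by
$C\mathcal O(Y)$. The differential equation then bounds $W_\vartheta$ in
$L^2(J)$ by $C(m+1)^2\mathcal O(Y)$. Averaging over $\vartheta_0\in J$, we obtain
\[
 \int_{-2\eps}^{2\eps}\norm{W(\phi)}_{L^2(\{\eps<\vartheta<\pi-\eps\})}^2\dd\phi
 \leq\e^{C(m+1)}\mathcal O(Y)^2.
\]
The zone $\{\eps<\vartheta<\pi-\eps\}$ meets every arc of length $3\eps$. Thus
\eqref{eq:gcc} yields $\norm{Y}_{L^2(\Sph)}\leq\e^{C(m+1)}\mathcal O(Y)$.

A general $Y\in\cP$ is a sum of such components $Y^{(m)}$. By the symmetry of
$\omega$ we have $\mathcal O(Y^{(m)})\leq\mathcal O(Y)$, and $D\geq m$ on the
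$m$-th component. Summation over $m$ gives Hypothesis (W) with $A=C+1$.\qed

\subsection{Proof of Theorem~\ref{thm:rays}}

For a polynomial $P$ we write
$\norm{P}_\rho=\sup\{|P(z)|\colon z\in\CC^d,\ |z|\leq\rho\}$. Recall that
$\norm{P}_{t\rho}\leq t^{\deg P}\norm{P}_\rho$ for $t\geq1$, and that passing to
a homogeneous part does not increase $\norm{\cdot}_\rho$. On $\cH_l$, the norms
$\norm{\cdot}_1$ and $\norm{\cdot}_{L^2(\Sph)}$ agree up to a factor $C^{l+1}$.
The assumption $d\geq3$ enters through the following interpolation lemma.

\begin{lemma}\label{lem:jets}
There are $\eps\in(0,1)$ and $C,l_0>0$ such that for $l\geq l_0$, $m\leq\eps l$,
and $Y^1,\dots,Y^M\in\cH_l$, there is $Y\in\cH_l$ with
$\norm{Y}_1\leq C^l\max_i\norm{Y^i}_1$ for which all derivatives of $Y-Y^i$ up to
order $m$ vanish at $e_i$, for every $i$.
\end{lemma}

\begin{proof}
The set
$\cN=\{\xi+\ii\xi'\colon\xi,\xi'\in\Sph,\ \xi\perp\xi'\}$ is a single orbit of
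$SO(d)$. Since $\cH_l$ is irreducible, the inner products of $L^2(\Sph)$ and
$L^2(\cN)$ and the Fischer product $P(\partial)\overline Q$ are proportional
on $\cH_l$.

By Euler's identity, the derivatives of $Y\in\cH_l$ up to order $m$ vanish at
$e_i$ if and only if $(e_i\cdot\partial)^{l-m}p(\partial)Y=0$ for all homogeneous
polynomials $p$ of degree $m$. This means that $Y$ is orthogonal to the space
$V_i$ of harmonic projections of the polynomials $(e_i\cdot x)^{l-m}p(x)$. By
duality, it suffices to show that
\begin{equation}\label{eq:independent}
 \max_i\sup_\cN|P_i|\leq C^l\sup_\cN\Bigl|\sum_iP_i\Bigr|
 \quad\text{for all}\quad P_i\in V_i.
\end{equation}
Here we have used that on $\cH_l$ the supremum and $L^2$-norms over $\cN$ agree
up to a factor $(\dim\cH_l)^{1/2}$.

Since $z\cdot z=0$ on $\cN$, we have $P_i(z)=(e_i\cdot z)^{l-m}p_i(z)$ there. We
may assume that $\max_k\sup_\cN|p_k|=1$, with the maximum attained for $k=i$.
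The number $|e_k\cdot(\xi+\ii\xi')|\leq1$ is the length of the projection of
$e_k$ onto the plane spanned by $\xi$ and $\xi'$. As $d\geq3$, some plane contains
$e_i$ but no other $e_k$. Hence there are a non-empty open set $O_i\subset\cN$
and numbers $a_i>b_i>0$ such that $|e_i\cdot z|\geq a_i$ and
$|e_k\cdot z|\leq b_i$ on $O_i$ for $k\neq i$.

Moreover, $\sup_\cN|p|\leq C_1^m\sup_{O_i}|p|$ for all polynomials $p$ of degree
$m$. To see this, parametrize $\cN$ by Euler angles and apply, in each angle,
the corresponding inequality for trigonometric polynomials on an arc. It follows
that
\[
 \sup_{O_i}\Bigl|\sum_kP_k\Bigr|\geq a_i^{l-m}C_1^{-m}-Mb_i^{l-m}\geq C^{-l}
\]
if $\eps$ is small and $l_0$ is large. This proves \eqref{eq:independent}.
\end{proof}

We construct $h$ by successive corrections on growing balls. For an interval
$I\subset[0,\infty)$, consider the union of complex tubes
\[
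 Z_\delta(I)=\{re_i+z\colon r\in I,\ z\in\CC^d,\ |z|\leq\delta,\ 1\leq i\leq M\}.
\]
Given $K$ and $\delta$, we call a harmonic polynomial $P$ \emph{$n$-admissible} if
\[
 \deg P\leq n,\qquad\norm{P}_1\leq\e^n,\qquad
 |P|\leq\e^{-n/K}\ \text{ on }Z_\delta([1/2,1]).
\]

\begin{lemma}\label{lem:step}
There are $K,n_0\in\NN$ and $\delta,\delta'\in(0,1/2)$ such that, with $L=K^2$,
the following holds. For $n\geq n_0$ and every $n$-admissible $P$ there is a
harmonic polynomial $\widetilde P$ such that $\widetilde P-P$ contains only terms
of degree greater than $n$, the polynomial $\widetilde P(L\,\cdot)$ is
$KLn$-admissible, and
\begin{equation}\label{eq:step}
 |\widetilde P-P|\leq\e^{-n/(4K)}\ \text{ on }Z_{\delta'}([0,1]),\qquad
 |\widetilde P|\leq\e^{-n}\ \text{ on }Z_{\delta'}([1,L]).
\end{equation}
\end{lemma}

\begin{proof}
Let $L\geq2$ be an arbitrary integer for the moment. With $N=256Ln$ set
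\[
 Q(r)=\sum_{k<192n}\binom Nk(r/L)^k(1-r/L)^{N-k}.
\]
Then $Q-1$ vanishes to order $192n$ at zero, $|Q(z)|\leq(1+2|z|/L)^N$ on $\CC$,
and $0\leq Q\leq1$ on $[0,L]$. Chernoff's bounds for the binomial distribution
with mean $256nr$ give
\begin{equation}\label{eq:chernoff}
 1-Q\leq\e^{-10n}\ \text{ on }[0,1/2],\qquad Q(r)\leq\e^{-8nr}\ \text{ on }[1,L].
\end{equation}

For each $i$ fix a hyperplane through $0$ and $e_i$. For a polynomial $F$, let
$\cS_iF$ be the harmonic polynomial that has the same Cauchy data as $F$ on this
hyperplane. The map $\cS_i$ preserves homogeneity. The Cauchy--Kovalevskaya
series and Cauchy's estimates give a constant $C_0\geq1$, depending only on $d$,
with
\begin{equation}\label{eq:CK}
 \sup_{|z-re_i|\leq\rho/C_0}|\cS_iF(z)|\leq C_0\sup_{|z-re_i|\leq\rho}|F(z)|,
 \qquad r\geq0,\ \rho>0.
\end{equation}
Set $P^i=\cS_i\bigl(Q(e_i\cdot x)P\bigr)$. This polynomial has degree at most
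$257Ln$ and agrees with $P$ up to degree $n$. By \eqref{eq:CK},
\[
 \norm{P^i}_L\leq C_0(1+2C_0)^N(\e C_0L)^n\leq\e^{CLn}.
\]

For $n<l\leq257Ln$ we apply Lemma~\ref{lem:jets}, with
$m=\lfloor\eps n\rfloor$, to the homogeneous parts of degree $l$ of the $P^i$.
Let $\widetilde P$ be the sum of $P$ and the resulting elements of $\cH_l$. By
homogeneity, $\widetilde P-P^i$ vanishes to order at least $\eps n$ along the
line $\RR e_i$. Furthermore,
\[
 \norm{\widetilde P}_L\leq\e^{KLn}\quad\text{and}\quad\norm{P^i}_L\leq\e^{KLn}
\]
for an integer $K\geq257$ that depends on neither $n$ nor $L$. We now fix
$L=K^2$.

Next we choose $\delta\leq1/(C_0L)$, independently of $n$, with two properties.
First, by the Schwarz lemma,
\begin{equation}\label{eq:schwarz}
 |\widetilde P-P^i|(z)\leq2\delta^{\eps n}(2\e)^{KLn}\leq\e^{-2Ln}
 \quad\text{if}\quad|z-re_i|\leq L\delta,\ 0\leq r\leq L.
\end{equation}
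Second, by Bernstein's bound for polynomials near an interval,
$|Q|\leq\e^{n/(2K)}\sup_J|Q|$ on the complex $C_0L\delta$-neighborhood of every
interval $J$ of length $1/2$.

Let $|z-re_i|\leq\delta$ with $r\in[0,1]$. Then
$|(Q(e_i\cdot z)-1)P(z)|\leq2\e^{-n/(2K)}$. For $r\leq1/2$ this follows from
\eqref{eq:chernoff}, Bernstein's bound for $Q-1$, and $\norm{P}_1\leq\e^n$. For
$r\geq1/2$ it follows from the smallness of $P$ on $Z_\delta([1/2,1])$. Since
$\cS_iP=P$, estimate \eqref{eq:CK} yields
\begin{equation}\label{eq:inner}
 |P^i-P|(z)\leq2C_0\e^{-n/(2K)}\quad\text{if}\quad
 |z-re_i|\leq\delta/C_0,\ 0\leq r\leq1.
\end{equation}
If $|z-re_i|\leq C_0L\delta$ with $r\in[1,L]$, then
$|P(z)|\leq\e^n(r+1)^n\leq\e^{2nr}$. In addition,
$|Q(e_i\cdot z)|\leq\e^{n/(2K)-16nr/3}$ by \eqref{eq:chernoff}, because
$\max\{1,r-1/2\}\geq2r/3$. Hence
\begin{equation}\label{eq:outer}
 |P^i(z)|\leq C_0\e^{-3nr}\quad\text{if}\quad|z-re_i|\leq L\delta,\ 1\leq r\leq L.
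\end{equation}
For large $n$, \eqref{eq:schwarz}--\eqref{eq:outer} imply \eqref{eq:step} with
$\delta'=\delta/C_0$. They also give $|\widetilde P|\leq\e^{-Ln}$ on
$Z_{L\delta}([L/2,L])$, so that $\widetilde P(L\,\cdot)$ is $KLn$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
The polynomial $P_0=\e^{-n_0}x_1/2$ is $n_0$-admissible. Using
Lemma~\ref{lem:step}, define
\[
 P_{j+1}=\widetilde P_j(L\,\cdot),\qquad h_j=P_j(L^{-j}\,\cdot),\qquad
 n_j=(KL)^jn_0=L^{3j/2}n_0.
\]
The difference $h_{j+1}-h_j$ contains only terms of degree greater than $n_j$,
and $\norm{h_{j+1}-h_j}_{L^j}\leq2\e^{KLn_j}$. With $\rho=\e^{-KL-1}$, the Schwarz
lemma gives $\norm{h_{j+1}-h_j}_{\rho L^j}\leq2\e^{-n_j}$. Therefore $h_j$
converges locally uniformly to a harmonic function $h$ with linear part $P_0$
and $\norm{h}_{\rho L^j}\leq\e^{n_j}+C$. This is the asserted growth bound.

Let $\omega=\bigcup_i\{\sigma\in\Sph\colon|\sigma-e_i|<\delta'/L\}$. If
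$x\in S_\omega$ and $L^j\leq|x|\leq L^{j+1}$, then \eqref{eq:step} gives
\[
 |h(x)|\leq|h_{j+1}(x)|+\sum_{k>j}|h_{k+1}(x)-h_k(x)|
 \leq\e^{-n_j}+\sum_{k>j}\e^{-n_k/(4K)}.
\]
Thus $h$ is bounded on $S_\omega$.

Finally, suppose that $S_\omega$ is a control set, so that \eqref{eq:harmonic}
holds. For each $t>0$, the function $h(t\,\cdot)$ belongs to
$L^2(\RR^d,\e^{-|x|^2}\dd x)$, and its Taylor series is an orthogonal expansion
in this space. Hence \eqref{eq:harmonic} applies to $h(t\,\cdot)$. The right-hand
side is bounded uniformly in $t$, whereas the linear term alone contributes
$ct^2$ to the left-hand side. This is a contradiction.
\end{proof}

\end{document}
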